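\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary supnorm bound]{An elementary proof of the supnorm bound for finitely many Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jana proved that for a Laplace eigenfunction on a compact arithmetic hyperbolic surface, Hecke symmetry at each prime of a fixed finite set improves B\'erard's $L^\infty$-bound by the square root of the logarithm of the eigenvalue. We give a short elementary proof. We pair the eigenfunction with a truncated radial eigenfunction and apply the Cauchy--Schwarz inequality. The analysis reduces to one ordinary differential equation, and the count of Hecke returns to the area of a triangle.
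\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Theorem}
Let $M=\Gamma\backslash\hh^2$ be a compact hyperbolic surface, and let $\phi$ solve $\Delta\phi+\lambda^2\phi=0$ on $M$, with $\|\phi\|_2=1$ and $\lambda>1$. The local estimate $\|\phi\|_\infty\ll\lambda^{1/2}$ (see \cite{Ho}) was sharpened by B\'erard \cite{Be} to
\begin{equation}\label{berard}
\|\phi\|_\infty\ll\frac{\lambda^{1/2}}{(\log\lambda)^{1/2}}.
\end{equation}
From now on, $\Gamma$ is the group of norm one elements of a maximal order $\OO$ in an indefinite quaternion division algebra $B$ over $\Q$. For eigenfunctions of all the Hecke operators on $M$, Iwaniec and Sarnak \cite{IS} obtained $\|\phi\|_\infty\ll_\epsilon\lambda^{5/12+\epsilon}$. Jana \cite{J} showed that finitely many primes already give an improvement of \eqref{berard}. The purpose of this note is to prove his theorem by simpler means.

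\begin{theorem}[Jana]\label{main}
Let $\P$ be a finite set of primes at which $B$ is unramified. If $\phi$ is also an eigenfunction of the Hecke operator $T(p)$ for every $p\in\P$, then
$$\|\phi\|_\infty\ll_\P\frac{\lambda^{1/2}}{(\log\lambda)^{\frac{|\P|+1}{2}}}.$$
\end{theorem}

Throughout, implied constants may depend on $\OO$, and on $\P$ only where this is indicated.

The only earlier proof we know is that of \cite{J}, which uses an amplified pre-trace formula. It bounds the kernel through the Hadamard parametrix for the wave equation up to logarithmic time, and it quotes the count of Hecke returns from \cite[Lemma 1.3]{IS}. The amplifier is bounded below by treating three ranges of the Satake parameter separately. More recently, Lutsko \cite{Lu} extended \eqref{berard} to higher rank, without Hecke operators. He works with spherical inversion, the Paley--Wiener theorem and uniform decay of spherical functions instead of a parametrix.

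None of these tools is needed here. Apart from basic hyperbolic geometry and the compactness of $M$, we take for granted only the self-adjointness and multiplication rule of the Hecke operators, and the mean value property of Laplace eigenfunctions.

\subsection{Remarks}
\begin{enumerate}
\item The proof rests on three lemmas. Lemma \ref{amplification} is an inequality in $L^2(M)$, in which one identity handles all Hecke eigenvalues, tempered or not. Lemma \ref{kernel} estimates the test function by an energy argument and one integration by parts. Lemma \ref{counting} counts Hecke returns using only that $\OO$ is a lattice in a division algebra.

\item We keep from \cite{J} the choice of amplifier, which was inspired there by \cite{N}, and the division of Hecke returns into near and distant ones. Working at distances up to a small multiple of $\log\lambda$ is the idea of \cite{Be}. On regular graphs, Brooks and Lindenstrauss \cite{BL} deduced delocalization from a hypothesis similar to our estimate \eqref{decay}.

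\item The elementary devices are themselves known. The first step in Lemma \ref{amplification} is Bombieri's form of Bessel's inequality \cite{Bo}, and positivity replaces the spectral expansion in the supnorm problem already in \cite{BHMM}. Identity \eqref{cassini} is the Cassini identity for Chebyshev polynomials, whose first case underlies the amplifier of \cite{IS}. Averaging over circles is a classical route to the local estimate (compare the direct methods in \cite{G}), and we treat the radial equation by Liouville's substitution. Lemma \ref{counting} adapts Jarn\'ik's argument \cite{Ja} for lattice points on convex curves.
\end{enumerate}

\section{Non-Archimedean Amplification}

\subsection{Hecke Operators}
Fix an isomorphism $B\otimes\R\cong\Mat_2(\R)$. It makes $\OO$ a lattice in $\Mat_2(\R)$ and turns the reduced norm into the determinant. Since $B$ is a division algebra,
\begin{equation}\label{division}
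\det\gamma\ne0\qquad\text{for all }0\ne\gamma\in\OO.
\end{equation}
For $n\ge1$ put $R(n)=\{\gamma\in\OO\mid\det\gamma=n\}$, so that $\Gamma=R(1)$, and let
$$T(n)f(z)=\frac1{\sqrt n}\sum_{\gamma\in\Gamma\backslash R(n)}f(\gamma z).$$
We use $T(n)$ only when all prime factors of $n$ lie in $\P$. These operators are bounded and self-adjoint on $L^2(M)$, and they satisfy
\begin{equation}\label{hecke}
T(m)T(n)=\sum_{d\mid(m,n)}T(mn/d^2);
\end{equation}
see \cite{E}, \cite{IS}. It follows that $T(n)\phi=a(n)\phi$, where $a(n)$ is real and multiplicative.

\subsection{The Amplifier}

\begin{lemma}\label{amplification}
Let $L\ge2$ be an integer and $Q=\prod_{p\in\P}p^L$. For every $\Psi\in L^2(M)$,
$$\Big(\frac{L-1}{3}\Big)^{|\P|}|\langle\phi,\Psi\rangle|^2\le\sum_{k,l\mid Q}|\langle T(kl)\Psi,\Psi\rangle|.$$
\end{lemma}

\begin{proof}
Call the right hand side $D$. Put $U=\sum_{n\mid Q}a(n)T(n)$ and $S=\sum_{n\mid Q}a(n)^2$. Then $U\phi=S\phi$, so $S\langle\phi,\Psi\rangle=\langle\phi,U\Psi\rangle$. By Cauchy--Schwarz, the inequality $2|a(m)a(n)|\le a(m)^2+a(n)^2$, and symmetry in $m$ and $n$,
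$$S^2|\langle\phi,\Psi\rangle|^2\le\|U\Psi\|_2^2\le\sum_{m\mid Q}a(m)^2\sum_{n\mid Q}|\langle T(m)T(n)\Psi,\Psi\rangle|.$$
Expand $T(m)T(n)$ by \eqref{hecke}. For fixed $m$, the pair $(k,l)=(m/d,n/d)$ determines $d$ and $n$, so the inner sum is at most $D$. Hence $S|\langle\phi,\Psi\rangle|^2\le D$.

It remains to bound $S=\prod_{p\in\P}\sum_{j=0}^La(p^j)^2$ from below. For $j\ge1$, the expansions \eqref{hecke} of $T(p^j)^2$ and $T(p^{j-1})T(p^{j+1})$ differ only by the term $T(1)$. Therefore
\begin{equation}\label{cassini}
a(p^j)^2-a(p^{j-1})a(p^{j+1})=1,
\end{equation}
and so $a(p^{j-1})^2+a(p^j)^2+a(p^{j+1})^2\ge1$. Summing over $1\le j\le L-1$ shows that each factor of $S$ is at least $(L-1)/3$.
\end{proof}

\section{B\'erard's Logarithm from the Radial Equation}
In this section $\lambda$ is sufficiently large, $2\le\rho\le\lambda$, and implied constants are absolute. Let $\omega$ be the radial eigenfunction on $\hh^2$, that is, the real solution of
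\begin{equation}\label{ode}
(\omega'\sinh t)'=-\lambda^2\omega\sinh t,\qquad\omega(0)=1,\quad\omega'(0)=0.
\end{equation}
The mean value property says that the average of $\phi$ over the circle in $\hh^2$ with centre $z$ and radius $t$ is $\omega(t)\phi(z)$; see \cite[Chapter 1]{I}.

Our test function is $\omega$, cut off sharply to an annulus. Define $F$ on $\R$ by $F(\cosh t)=\omega(t)$ for $1\le t\le\rho$ and $F=0$ elsewhere. For $z,w\in\hh^2$ put
$$f_z(w)=F(\cosh\dist(z,w)),\qquad K(z,w)=\int_{\hh^2}f_zf_w,$$
and let
$$A=K(z,z)=2\pi\int_1^\rho\omega(t)^2\sinh t\,dt.$$
By Cauchy--Schwarz $|K(z,w)|\le A$, and clearly $K(z,w)=0$ when $\dist(z,w)>2\rho$. The mean value property gives
\begin{equation}\label{mean}
\int_{\hh^2}\phi f_z=A\phi(z).
\end{equation}

\begin{lemma}\label{kernel}
We have $A\gg\rho/\lambda$. Moreover, if $0<\delta\le1$ and $\dist(z,w)\ge\delta$, then
$$K(z,w)\ll\delta^{-1}e^\rho\lambda^{-3/2}.$$
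\end{lemma}

\begin{proof}
By \eqref{ode}, the function $v=\omega\sqrt{\sinh t}$ satisfies
$$v''=(V-\lambda^2)v,\qquad V=\frac14-\frac1{4\sinh^2t}.$$
Put $E=v^2+(v'/\lambda)^2$ and $t_0=1/(2\lambda)$. We claim that
\begin{equation}\label{energy}
E(t)\asymp\lambda^{-1}\qquad(t_0\le t\le\rho).
\end{equation}
The derivative of $\omega^2+(\omega'/\lambda)^2$ is $-2(\omega'/\lambda)^2\coth t\le0$. Thus $|\omega|\le1$ and $|\omega'|\le\lambda$, whence $\omega(t_0)\ge1/2$. It follows that $v(t_0)\asymp\lambda^{-1/2}$ and $v'(t_0)\ll\lambda^{1/2}$, which is \eqref{energy} at $t_0$. Next, $E'=2Vvv'/\lambda^2$ and $2|vv'|\le\lambda E$, so
$$|(\log E)'|\le\frac{|V|}{\lambda}\le\frac{1+t^{-2}}{4\lambda}.$$
The right hand side has integral less than $1$ over $[t_0,\rho]$, and the claim follows.

On $[1,\rho]$ we have $V\ge0$, and hence $(vv')'\ge\lambda^2(E-2v^2)$. Also $vv'\ll1$ by \eqref{energy}. This gives the first assertion:
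$$\frac A\pi=2\int_1^\rho v^2\,dt\ge\int_1^\rho E\,dt-O(\lambda^{-2})\gg\frac\rho\lambda.$$

For the second, \eqref{energy} shows that $\omega$ and $\omega'/\lambda$ are $O(\lambda^{-1/2}e^{-t/2})$ on $[1,\rho]$. By \eqref{ode}, $-\lambda^{-2}\omega'\sinh t$ is a primitive of $\omega\sinh t$. Therefore, for every interval $I$,
\begin{equation}\label{primitive}
F\ll\lambda^{-1/2},\qquad\int_IF(u)\,du\ll e^{\rho/2}\lambda^{-3/2}.
\end{equation}
Let $r=\dist(z,w)$. In polar coordinates about $z$, the hyperbolic law of cosines gives
$$K(z,w)=2\int_1^\rho\omega(t)\sinh t\int_0^\pi F(x-y\cos\theta)\,d\theta\,dt,$$
where $x=\cosh t\cosh r$ and $y=\sinh t\sinh r\ge\delta$. The angles within $\lambda^{-1/2}$ of $0$ or $\pi$ contribute $O(\lambda^{-1})$ to the inner integral. For the remaining angles substitute $u=x-y\cos\theta$, so that $d\theta=du/(y\sin\theta)$. The weight $1/(y\sin\theta)$ is $O(\delta^{-1}\lambda^{1/2})$ and is monotone on each side of $\theta=\pi/2$. Integrating by parts and using \eqref{primitive}, we find that the whole inner integral is $O(\delta^{-1}e^{\rho/2}\lambda^{-1})$. Since $\int_1^\rho|\omega|\sinh t\,dt\ll e^{\rho/2}\lambda^{-1/2}$, the lemma follows.
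\end{proof}

\section{Counting and Bounds}

\subsection{Counting Hecke Returns}
Fix a compact set $\Omega\subset\hh^2$ that maps onto $M$, and let
$$\M(N,r;z)=\#\{\gamma\in R(N)\mid\dist(z,\gamma z)\le r\}.$$

\begin{lemma}\label{counting}
Uniformly in $z\in\Omega$, $N\ge1$ and $r\ge0$,
$$\M(N,r;z)\ll N^2e^{2r}\qquad\text{and}\qquad\M(N,1/N;z)\ll N^{2/5}.$$
\end{lemma}

\begin{proof}
Identify $\Mat_2(\R)$ with the Euclidean space $\C^2$ by
$$\xi=\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto(\alpha,\beta)=\Big(\frac{a+d+i(b-c)}2,\ \frac{a-d+i(b+c)}2\Big).$$
If $\det\xi=N$ and $s=\dist(i,\xi i)$, then $a^2+b^2+c^2+d^2=2N\cosh s$, and so
\begin{equation}\label{coordinates}
|\alpha|^2-|\beta|^2=N,\qquad|\alpha|^2+|\beta|^2=N\cosh s.
\end{equation}
Write $z=gi$ with $g$ in a fixed compact subset of $\SL_2(\R)$. We must count the points $\xi$ of $\Lambda=g^{-1}\OO g$ with $\det\xi=N$ and $s\le r$. The lattice $\Lambda$ is the image of $\mathbb{Z}^4$ under a linear map which, together with its inverse, is bounded uniformly in $z$. Hence its points are $\gg1$ apart, and any three non-collinear ones span a triangle of area $\gg1$. By \eqref{coordinates} our points lie in a four-dimensional ball of radius $\sqrt{N\cosh r}$. This proves the first bound, and also the second when $N$ is bounded.

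Now let $N$ be large and $s\le1/N$. By \eqref{coordinates}, $|\alpha|=\sqrt N\cosh(s/2)$ and $|\beta|=\sqrt N\sinh(s/2)$. Thus $\xi$ is within $O(N^{-1/2})$ of the circle $|\alpha|=\sqrt N$, $\beta=0$. Cut this circle into $O(N^{2/5})$ arcs of length at most $N^{1/10}$, and assign each $\xi$ to a nearest arc. An arc stays within $O(N^{2/10}/\sqrt N)=O(N^{-3/10})$ of its chord, and so do the points assigned to it. Any three of these points therefore span a triangle of area
$$\ll N^{1/10}\cdot N^{-3/10}=N^{-1/5},$$
and must be collinear. But if $\xi\ne\xi'$ lie in $\Lambda$, then $\det(\xi+t(\xi'-\xi))$ is a quadratic polynomial in $t$, whose leading coefficient $\det(\xi'-\xi)$ is nonzero by \eqref{division}. It takes the value $N$ at most twice. So each arc is assigned at most two points.
\end{proof}

\subsection{Final Bound}

\begin{proof}[Proof of Theorem \ref{main}]
Eigenfunctions with bounded $\lambda$ span a finite-dimensional space, so we may assume that $\lambda$ is large in terms of $\P$. Take $\rho=\frac1{22}\log\lambda$, fix $z\in\Omega$, and put
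$$\Psi(w)=\sum_{\gamma\in\Gamma}f_z(\gamma w).$$
This is a bounded real function on $M$, and $T(N)\Psi(w)=N^{-1/2}\sum_{\gamma\in R(N)}f_z(\gamma w)$. Since $\pm1\in\Gamma$ act trivially, unfolding gives $\langle h,\Psi\rangle=2\int_{\hh^2}hf_z$ for $h\in L^2(M)$. With \eqref{mean} we obtain
$$\langle\phi,\Psi\rangle=2A\phi(z),\qquad\langle T(N)\Psi,\Psi\rangle=\frac2{\sqrt N}\sum_{\gamma\in R(N)}K(z,\gamma z).$$

Suppose that $N\le e^{2\rho}$. By Lemma \ref{counting}, the terms with $\dist(z,\gamma z)\le1/N$ contribute $O(AN^{2/5})$ to the last sum. The other nonzero terms have $1/N<\dist(z,\gamma z)\le2\rho$. By Lemmas \ref{counting} and \ref{kernel} they contribute
$$\ll N^2e^{4\rho}\cdot Ne^\rho\lambda^{-3/2}\le e^{11\rho}\lambda^{-3/2}=\lambda^{-1}\ll A.$$
Consequently
\begin{equation}\label{decay}
\langle T(N)\Psi,\Psi\rangle\ll AN^{-1/10}\qquad(N\le e^{2\rho}).
\end{equation}

Apply Lemma \ref{amplification} with $L=\lfloor\rho/\log(2\prod_{p\in\P}p)\rfloor$. Then $L\gg_\P\log\lambda$ and $Q\le e^\rho$, so \eqref{decay} applies to every $N=kl$ with $k,l\mid Q$. We get
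$$L^{|\P|}A^2|\phi(z)|^2\ll_\P A\sum_{k,l\mid Q}(kl)^{-1/10}\le A\prod_{p\in\P}(1-p^{-1/10})^{-2}\ll_\P A.$$
Finally $A\gg\lambda^{-1}\log\lambda$ by Lemma \ref{kernel}, and hence
$$|\phi(z)|^2\ll_\P\frac1{AL^{|\P|}}\ll_\P\frac{\lambda}{(\log\lambda)^{|\P|+1}}$$
uniformly in $z\in\Omega$.
\end{proof}

\subsection{Remark}
The last step explains why such rough estimates suffice. For every $\eta>0$, the series $\sum k^{-\eta}$ over integers composed of primes in $\P$ converges. So any exponent below $1/2$ could replace $2/5$ in Lemma \ref{counting}, and the bound $O_\epsilon(N^\epsilon)$ for near returns that \cite{J} takes from \cite{IS} is more than the theorem requires. Likewise, any power saving over $\lambda^{-1}$ in the second part of Lemma \ref{kernel} would do. Losses polynomial in $e^\rho$ and $\delta^{-1}$ only force $\rho$ to be a smaller multiple of $\log\lambda$.

\end{document}
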